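\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\I{{\mathcal I}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\Z{{\mathcal Z}}
\def\gA{{\mathfrak A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Rotational KMS states on type I conformal nets:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longo and Tanimoto proved that, on a conformal net of type I, every KMS state
for the rotations is an integral of Gibbs states in irreducible
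representations. We give an elementary proof. The GNS von Neumann algebra
consists of infinite matrices of continuous functions, and the irreducible
representations are obtained by evaluating these matrices at a point. The
Gibbs form of the state is read off from Fourier coefficients. Neither the
reduction theory of representations nor modular theory is needed.
\end{abstract}

\section{Introduction}

A quantum system with Hamiltonian $H$, confined to a box, is in equilibrium at
inverse temperature $\beta$ when its density matrix is proportional to
$e^{-\beta H}$. For a general system this prescription is replaced by the KMS
condition \cite{HHW}. Gibbs states and their mixtures satisfy that condition,
and one wants to know when there are no other solutions.

A chiral conformal field theory has two natural flows for which to ask this
question. The translations of the real line were treated in
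\cite{CLTW1,CLTW2}. The rotations of the circle describe a system in finite
volume, so here one expects Gibbs states. For completely rational nets this
follows from the structure of the universal $C^*$-algebra found in
\cite{CCHW}; see also \cite{Hillier} for the graded case. Longo and Tanimoto
went beyond rationality. Their main theorem \cite[Theorem 3.7]{LT} says that
\emph{if a conformal net has only type I representations, then each rotational
KMS state is an integral of Gibbs states in irreducible representations}. They
also verified the hypothesis for the $\mathrm U(1)$-current net, the Virasoro
nets and their finite tensor products.

Their proof decomposes first and uses the type I property last. The universal
algebra is not separable, so they pass to a separable subalgebra, show that
the GNS space is separable, disintegrate the restricted representation, and
extend the components back to the net, following \cite[Appendix C]{KLM}. They
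then disintegrate the modular operator to see that the components are KMS
states, and identify the dynamics in each of them by the uniqueness theorem
for modular groups.

We shall see that these steps become unnecessary if the type I property is
used first. The GNS von Neumann algebra is then an algebra of infinite
matrices with entries in $C(X)$, where $X$ is the spectrum of its centre.
Evaluation at a point of $X$ is defined on the whole algebra, so there is
nothing to extend or to glue. It need not be multiplicative, but a one-line
computation shows that, at almost every point, it is multiplicative on a given
type I subfactor. Countably many such subfactors generate the universal
algebra, and so we obtain representations. As for the dynamics, the rotation
flow is periodic. The KMS condition therefore says that the $n$-th Fourier
coefficient of an observable multiplies the eigenvalues of the density matrix
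by $e^{-\beta n}$, and this is the Gibbs law.

Two ingredients are shared with \cite{LT}. One is the split property
\cite{MTW}, which supplies the type I subfactors. The other is the automatic
local normality of KMS states \cite{TW}, which rests on an argument going back
to Feldman and Fell \cite{FF}; we include its short proof. Everything else
that we quote is textbook material. The devices we use also have precedents.
Halpern \cite{Halpern} represented normal functionals as integrals over the
spectrum of the centre. Compact operators serve to control normality in
\cite{Ruelle} and \cite{KLM}. The algebra $\M_\lambda$ below is a one-sided
form of Choi's multiplicative domain \cite{Choi}.

Section 2 fixes the setting and derives what we need from the KMS condition.
Section 3 contains the lemma on evaluation and the proof of the theorem.
Section 4 comments on the hypotheses.

\section{Preliminaries}

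\subsection{Conformal nets and their representations}

Denote by $\I$ the family of open arcs of $S^1$ that are neither empty nor
dense. A \textbf{M\"obius covariant net} $\A$ is an inclusion preserving
family of von Neumann algebras $\A(I)$, $I\in\I$, on one Hilbert space, with
commuting algebras for disjoint arcs. It is covariant under a strongly
continuous, positive energy unitary representation of $\mathrm{PSL}(2,\RR)$,
whose invariant vectors are the multiples of a cyclic unit vector $\Omega$. It
is a \textbf{conformal net} if the covariance extends to $\mathrm{Diff}(S^1)$
in the usual sense \cite[Section 2.1]{LT}.

We leave aside the trivial net $\A(I)=\CC$, for which there is nothing to
prove. Then each $\A(I)$ is an infinite-dimensional factor with separating
vector $\Omega$ \cite[Section 1]{GL}. The net has the \textbf{split property}
if, whenever $\overline I\subset J$, some type I factor lies between $\A(I)$
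and $\A(J)$. Every conformal net has this property \cite[Theorem 5.4]{MTW}.
\emph{From now on $\A$ is any M\"obius covariant net with the split property.}

A \textbf{representation} of $\A$ is a family of unital $*$-representations of
the $\A(I)$ on one Hilbert space, compatible with the inclusions of arcs. It
is \textbf{locally normal} if each member of the family is normal.

\subsection{The universal $C^*$-algebra}

Let $\gA=C^*(\A)$ be the universal $C^*$-algebra of the net
\cite{Fredenhagen}, \cite[Section 2.2]{LT}. It is generated by compatible
unital copies of the $\A(I)$, and its unital representations correspond to the
representations of $\A$. The rotations act on it by automorphisms $\alpha_t$,
with $\alpha_{2\pi}=\mathrm{id}$. The net is \textbf{of type I} if
$\rho(\gA)''$ is of type I for every locally normal representation $\rho$.

Enumerate the pairs of arcs $\overline{I_k}\subset J_k$ whose end points have
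rational angles. Choose type I factors
\[
 \A(I_k)\subset\N_k\subset\A(J_k)\subset\gA .
\]
Each $\N_k$ is infinite-dimensional and has a faithful normal state, so
$\N_k\cong\B(\ell^2)$, where $\ell^2=\ell^2(\NN)$. Every arc lies in some
$I_k$. Hence \emph{$\gA$ is the norm closed algebra generated by the $\N_k$,
and a representation that is normal on every $\N_k$ is locally normal.}

\subsection{KMS states and Gibbs states}

Fix $\beta>0$. A state $\varphi$ on $\gA$ is a (rotational)
\textbf{KMS state} if, for all $a,b\in\gA$, there is a bounded continuous
function $F$ on the strip $0\le\mathrm{Im}\,w\le\beta$, analytic inside, with
\[
 F(t)=\varphi(b\,\alpha_t(a)),\qquad
 F(t+i\beta)=\varphi(\alpha_t(a)\,b),\qquad t\in\RR .
\]

Let $\rho$ be irreducible and locally normal, and let $L_0^\rho$ be a
self-adjoint operator with $\Ad e^{itL_0^\rho}\circ\rho=\rho\circ\alpha_t$. If
$e^{-\beta L_0^\rho}$ is of trace class, the \textbf{Gibbs state} in $\rho$ is
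the KMS state
\[
 \varphi_{\rho,\beta}(a)=
 \frac{\Tr\big(e^{-\beta L_0^\rho}\rho(a)\big)}{\Tr\big(e^{-\beta L_0^\rho}\big)}\ .
\]
By irreducibility $L_0^\rho$ is unique up to an additive constant, and the
constant does not affect this formula.

Given a KMS state $\varphi$, we write $\pi$ for its GNS representation and
$\Phi$ for the GNS vector. We put $\M=\pi(\gA)''$ and
$\omega=\langle\Phi,\,\cdot\;\Phi\rangle$ on $\M$.

\begin{lemma}\label{lm:fourier}
For $a\in\gA$ the function $t\mapsto\pi(\alpha_t(a))$ is strongly continuous.
Its Fourier coefficients
$\hat a_n=\frac1{2\pi}\int_0^{2\pi}e^{-int}\pi(\alpha_t(a))\,dt\in\M$ satisfy
\begin{equation}\label{eq:kms}
 \omega(y\,\hat a_n)=e^{\beta n}\,\omega(\hat a_n\,y),
 \qquad y\in\M,\ n\in\ZZ .
\end{equation}
The state $\omega$ is faithful on $\M$.
\end{lemma}

\begin{proof}
The function $F$ is $2\pi$-periodic on $\RR$, hence on the strip. Cauchy's
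theorem for $e^{-inw}F(w)$ on the rectangle $[0,2\pi]+i[0,\beta]$ gives
\begin{equation}\label{eq:cauchy}
 \int_0^{2\pi}e^{-int}\varphi(b\,\alpha_t(a))\,dt
 =e^{\beta n}\int_0^{2\pi}e^{-int}\varphi(\alpha_t(a)\,b)\,dt .
\end{equation}
Taking $b=1$ we see that $\varphi(\alpha_t(a))$ is constant. So the unitaries
$\pi(a)\Phi\mapsto\pi(\alpha_t(a))\Phi$ form a group implementing $\alpha$.
This group is weakly, hence strongly, continuous because $F$ is continuous.
Now \eqref{eq:cauchy} is \eqref{eq:kms} for $y=\pi(b)$, and the general case
follows by weak density. By Fej\'er's theorem we have, in the strong topology,
\begin{equation}\label{eq:fejer}
 \pi(\alpha_t(a))=\lim_{m\to\infty}\sum_{|n|<m}
 \Big(1-\frac{|n|}m\Big)e^{int}\,\hat a_n .
\end{equation}
If $x\in\M$ and $x\Phi=0$, then \eqref{eq:kms} gives
$\|x\hat a_n\Phi\|^2=e^{\beta n}\omega(\hat a_n\hat a_n^*x^*x)=0$. Thus
$x\pi(a)\Phi=0$ for all $a$ by \eqref{eq:fejer}, and $x=0$.
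\end{proof}

The next lemma is well known \cite{FF}, \cite[Theorem V.5.1]{Takesaki}.

\begin{lemma}\label{lm:normal}
A unital $*$-homomorphism $\sigma$ from $\B(\ell^2)$ into a von Neumann
algebra with a faithful state is normal.
\end{lemma}

\begin{proof}
For $S\subset\NN$ let $p_S$ be the projection onto $\ell^2(S)$. Put
$p_n=p_{\{1,\dots,n\}}$ and $q=1-\sup_n\sigma(p_n)$. The range of $q$ is the
common kernel of the images of the compact operators, so $q$ commutes with the
image of $\sigma$. Choose uncountably many infinite sets $S$ with finite
pairwise intersections (identify $\NN$ with $\QQ$ and take a sequence of
distinct rationals converging to each real number). The projections
$q\sigma(p_S)$ are mutually orthogonal. Each is equivalent to $q$, since $p_S$
is equivalent to $1$. As there is a faithful state, $q=0$.

If a bounded net $x_i$ tends strongly to $0$, then $\|x_ip_n\|\to0$ for each
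$n$. Since $\sigma(p_n)\to1$ strongly, $\sigma(x_i)\to0$ strongly.
\end{proof}

Applying Lemma \ref{lm:normal} to each $\N_k$, we see that \emph{$\pi$ is
locally normal}. So is every representation of $\gA$ on a separable Hilbert
space.

\section{Classification of KMS states}

\subsection{Evaluation at a point}

Let $\varphi$ be a KMS state for which $\M$ is of type I. Let $\Z=C(X)$ be the
centre of $\M$, and $\mu$ the probability measure on $X$ given by
$\omega|_\Z$. We use two standard facts.
\begin{enumerate}
\item[(A)] A type I algebra is a direct sum of algebras
$\Z_\kappa\bar\otimes\B(\ell^2(\kappa))$, with $\Z_\kappa$ abelian and
$\kappa$ a cardinal \cite[Theorem V.1.27]{Takesaki}. In our case the faithful
state $\omega$ excludes uncountable $\kappa$, and the unital copy $\pi(\N_1)$
of $\B(\ell^2)$ excludes finite $\kappa$. Thus $\M=\Z\bar\otimes\B(\ell^2)$.
\item[(B)] $L^\infty(X,\mu)\bar\otimes\B(\ell^2)$ is the algebra of bounded,
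weakly measurable $\B(\ell^2)$-valued functions modulo null sets, and its
predual is the space of integrable trace class valued functions
\cite[Theorem 1.22.13]{Sakai}. This applies to $\M$. Indeed $\omega|_\Z$ is
faithful and normal, so $C(X)$ acts faithfully on $L^2(X,\mu)$ with weakly
closed image, that is, $C(X)=L^\infty(X,\mu)$.
\end{enumerate}

By (A), an element $x\in\M$ is a matrix $(x_{ij})$ of continuous functions on
$X$. For \emph{every} $\lambda\in X$ put
\[
 x(\lambda)=\big(x_{ij}(\lambda)\big)_{i,j\in\NN}\ .
\]
On each finite corner $M_n(\Z)$ this is a $*$-homomorphism. So
$x\mapsto x(\lambda)$ is a unital, positive, contractive linear map
$\M\to\B(\ell^2)$, and $\lambda\mapsto x(\lambda)$ represents $x$ in the sense
of (B). Define
\[
 \M_\lambda=\{x\in\M:\ (yx)(\lambda)=y(\lambda)x(\lambda)
 \text{ for all }y\in\M\}.
\]
This is a norm closed subalgebra of $\M$: if $x,x'\in\M_\lambda$, then
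$(yxx')(\lambda)=y(\lambda)x(\lambda)x'(\lambda)=y(\lambda)(xx')(\lambda)$.

\begin{lemma}\label{lm:evaluation}
\begin{enumerate}
\item[{\rm(i)}] If $x\in\M$, then $x\in\M_\lambda$ for almost every $\lambda$.
\item[{\rm(ii)}] If $\N$ is the image of a normal unital $*$-homomorphism
$\B(\ell^2)\to\M$, then $\N\subset\M_\lambda$ for almost every $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $q_n\in\M$ be the constant projection onto the first $n$ coordinates.
For $y\in\M$ put $c=y(1-q_n)x$. In $C(X)$ we have
\[
 \Big|(yx)_{ij}-\sum_{k\le n}y_{ik}x_{kj}\Big|^2=|c_{ij}|^2\le(c^*c)_{jj}
 \le\|y\|^2\,\big(x^*(1-q_n)x\big)_{jj}\ .
\]
As $n\to\infty$, the functions $(x^*(1-q_n)x)_{jj}$ decrease to $0$ in
$L^\infty(X,\mu)$. They therefore tend to $0$ pointwise outside a null set,
which does not depend on $y$.

(ii) The ideal $\K$ of compact operators of $\N$ is norm separable. By (i),
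$\K\subset\M_\lambda$ for almost every $\lambda$. Take projections
$p_n\in\K$ increasing to $1$. The diagonal entries of $1-p_n$ decrease to $0$
almost everywhere, so $p_n(\lambda)\to1$ strongly for almost every $\lambda$.
Fix $\lambda$ with both properties, and let $x\in\N$, $y\in\M$. Both $p_n$ and
$xp_n$ lie in $\K$, so
\[
 (yx)(\lambda)\,p_n(\lambda)=(yxp_n)(\lambda)=y(\lambda)\,(xp_n)(\lambda)
 =y(\lambda)\,x(\lambda)\,p_n(\lambda).
\]
Now let $n\to\infty$.
\end{proof}

\subsection{Nets of type I}

\begin{proposition}\label{pr:gibbs}
Let $\varphi$ be a KMS state for which $\M$ is of type I. For almost every
$\lambda\in X$, the formula
\[
 \rho_\lambda(a)=\pi(a)(\lambda),\qquad a\in\gA,
\]
defines an irreducible, locally normal, rotation covariant representation in
which $e^{-\beta L_0^{\rho_\lambda}}$ is of trace class. For every $a\in\gA$
the function $\lambda\mapsto\varphi_{\rho_\lambda,\beta}(a)$ is measurable,
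and
\begin{equation}\label{eq:main}
 \varphi(a)=\int_X\varphi_{\rho_\lambda,\beta}(a)\,d\mu(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
We shall discard countably many null sets. By (B),
\begin{equation}\label{eq:density}
 \omega(x)=\int_X\Tr\big(D_\lambda\,x(\lambda)\big)\,d\mu(\lambda),
 \qquad x\in\M,
\end{equation}
with positive trace class operators $D_\lambda$. Almost everywhere
$\Tr D_\lambda=1$, because $\omega|_\Z$ is integration against $\mu$. The
projections onto $\ker D_\lambda$ define an element of $\M$ on which the
faithful state $\omega$ vanishes. So $D_\lambda$ is injective almost
everywhere, and we write $D_\lambda=e^{-\beta H_\lambda}$ with $H_\lambda$
self-adjoint.

\emph{$\rho_\lambda$ is a representation.} By Lemma \ref{lm:evaluation}(ii),
for almost every $\lambda$ the closed algebra $\M_\lambda$ contains all the
$\pi(\N_k)$, hence $\pi(\gA)$. Then $\rho_\lambda$ is multiplicative. It acts
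on $\ell^2$, so it is locally normal by Lemma \ref{lm:normal}.

\emph{$\rho_\lambda$ is irreducible.} Let $e\in\M$ be a constant matrix unit.
By Kaplansky's density theorem there are $a_k\in\gA$ with $\|\pi(a_k)\|\le1$
and $\|(\pi(a_k)-e)\Phi\|^2\le2^{-k}$. By \eqref{eq:density},
\[
 \int_X\sum_{k\ge1}\big\|(\rho_\lambda(a_k)-e)D_\lambda^{1/2}\big\|_2^2\,
 d\mu(\lambda)\le1,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Since $D_\lambda^{1/2}$ has
dense range and $\|\rho_\lambda(a_k)\|\le1$, we get $\rho_\lambda(a_k)\to e$
strongly for almost every $\lambda$. There are countably many matrix units, so
$\rho_\lambda(\gA)''=\B(\ell^2)$ almost everywhere.

\emph{$H_\lambda$ generates the rotations.} Let $a\in\gA$ and $n\in\ZZ$.
Inserting \eqref{eq:density} in \eqref{eq:kms}, where $y$ is arbitrary, we
find
\[
 \hat a_n(\lambda)\,D_\lambda=e^{\beta n}D_\lambda\,\hat a_n(\lambda)
 \qquad\text{almost everywhere.}
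\]
Thus $\hat a_n(\lambda)$ maps the eigenspace of $H_\lambda$ for an eigenvalue
$E$ into $\ker(H_\lambda-E-n)$, and these eigenspaces span $\ell^2$. So the
unitary $u_t\in\M$ defined by the function $\lambda\mapsto e^{itH_\lambda}$
satisfies $u_t\hat a_n=e^{int}\hat a_nu_t$. By \eqref{eq:fejer},
\[
 u_t\,\pi(a)=\pi(\alpha_t(a))\,u_t,\qquad a\in\gA,\ t\in\RR .
\]
Outside a null set we have $u_t(\lambda)=e^{itH_\lambda}$ and, by Lemma
\ref{lm:evaluation}(i), $u_t\in\M_\lambda$ for all rational $t$. Evaluation at
$\lambda$ gives
\[
 e^{itH_\lambda}\rho_\lambda(a)e^{-itH_\lambda}=\rho_\lambda(\alpha_t(a)),
 \qquad a\in\gA,\ t\in\QQ .
\]
For $a\in\A(I)$ both sides are weakly continuous in $t\in\RR$. Indeed, for $t$
near any given value, $\alpha_t(a)$ varies weakly continuously in one local
algebra, on which $\rho_\lambda$ is normal. The identity therefore holds for
all real $t$, first on the local algebras and then on $\gA$.

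We may thus take $L_0^{\rho_\lambda}=H_\lambda$. Then
$\varphi_{\rho_\lambda,\beta}(a)=\Tr(D_\lambda\rho_\lambda(a))$, and
\eqref{eq:main} is \eqref{eq:density} for $x=\pi(a)$.
\end{proof}

\begin{theorem}[Longo--Tanimoto]\label{th:main}
Let $\A$ be a conformal net of type I and $\beta>0$. Every rotational
$\beta$-KMS state on $C^*(\A)$ is an integral \eqref{eq:main} of Gibbs states
in irreducible representations. The extremal KMS states are exactly these
Gibbs states.
\end{theorem}

\begin{proof}
The net has the split property. The GNS representation of a KMS state
$\varphi$ is locally normal, hence of type I, and Proposition \ref{pr:gibbs}
gives the first assertion. The second follows by the usual arguments
(compare \cite[Theorem 5.3.30]{BR}), which we recall.

For a projection $z\in\Z$, the functional $\omega(z\pi(\cdot))$ satisfies the
KMS condition. To see this, fix $a,b\in\gA$ and choose $b_k\in\gA$ with
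$\pi(b_k)\Phi\to z\pi(b)\Phi$ and $\pi(b_k)^*\Phi\to z\pi(b)^*\Phi$. The KMS
functions of the pairs $(a,b_k)$ converge uniformly on the boundary of the
strip, hence on the strip, and the limit is the required function. If
$z\ne0,1$, then $z$ and $1-z$ decompose $\varphi$ into two distinct KMS
states. So for extremal $\varphi$ the space $X$ is a point, and $\varphi$ is a
Gibbs state.

Conversely, let $\psi$ be a KMS state dominated by a multiple of
$\varphi_{\rho,\beta}$. Its GNS representation is then a multiple of $\rho$.
In Proposition \ref{pr:gibbs}, applied to $\psi$, the space $X$ is a point and
$\rho_\lambda$ is equivalent to $\rho$. Hence $\psi=\varphi_{\rho,\beta}$, and
$\varphi_{\rho,\beta}$ is extremal.
\end{proof}

\begin{remark}
The decomposition \eqref{eq:main} is the central one, as in
\cite[Proposition 3.4]{LT}: by \eqref{eq:density},
\[
 \omega(z\pi(a))=\int_Xz(\lambda)\,\varphi_{\rho_\lambda,\beta}(a)\,
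 d\mu(\lambda),\qquad z\in\Z,\ a\in\gA .
\]
This property determines the Gibbs states almost everywhere. Two families that
have it agree, outside one null set, on the countably many products of matrix
units of the $\N_k$, and then on $\gA$ by local normality. One may also push
$\mu$ forward along $\lambda\mapsto\varphi_{\rho_\lambda,\beta}$, and obtain a
probability measure on the set of Gibbs states with barycentre $\varphi$.
\end{remark}

\section{Outlook}

The split property is what allows a single null set to serve for all elements
of $\gA$, through Lemma \ref{lm:evaluation}(ii). Some hypothesis of this kind
is needed. Consider $L^\infty[0,1]\bar\otimes\B(\ell^2)$ as a $C^*$-algebra,
with the periodic flow generated by $1\otimes\mathrm{diag}(0,1,2,\dots)$. The
product of Lebesgue measure and the Gibbs state is a KMS state of type I. Yet
this algebra has no irreducible representation on a separable space, hence no
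Gibbs state in an irreducible representation. Indeed such a representation
would be normal \cite[Theorem V.5.1]{Takesaki}, whereas the centre has no
minimal projection.

The type I property was used only for the GNS representation of the given
state. Longo and Tanimoto ask whether it holds for all conformal nets, and our
argument does not decide this. Henriques and Tener \cite{HT} have recently
shown that $e^{-\beta L_0}$ is of trace class in the vacuum representation of
every conformal net, so that Gibbs states exist at all temperatures. It would
be interesting to know whether their methods can also exclude KMS states of
type II.

\end{document}
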